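# Singular Dirichlet problems with arbitrary data: solvability, energy and boundary behaviour

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\mathcal Lu=\mu u^{-\gamma}$ with zero Dirichlet data, where $\mathcal L$ is local, nonlocal or mixed. For linear $\mathcal L$, on any bounded domain and for any diffuse measure $\mu$, we give a necessary and sufficient condition for solvability. We also determine the solution at every point up to the optimal factor $(1+\gamma)^{1/(1+\gamma)}$. For linear and quasilinear $\mathcal L$, we characterize by a capacitary integral the data for which $u$, or a given power of $u$, has finite energy. Finally, we obtain an explicit two-sided boundary estimate, which determines the growth rate for the Laplacian in every critical Lipschitz cone.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain, let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and let $\gamma>0$. Consider

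$$\mathcal Lu=\mu\,u^{-\gamma}\ \text{ in }\Omega,\qquad u=0\ \text{ outside }\Omega,\qquad \mathcal L=-a\Delta_p+b(-\Delta_p)^s. \tag{1}$$

Here $a,b\ge0$, $a+b>0$, $0<s<1$ and $1<p<\infty$. Arora and Rădulescu [AR] studied the mixed operator with $p=2$ on $C^{1,1}$ domains, for $\mu=f\,dx$ with $f\in L^r$ or $f\asymp\delta^{-\zeta}$. Their work addresses three questions that go back to [CRT, LM]. When is there a solution? Which of its powers have finite energy? How does it behave at the boundary?

### 1.1. Previous results

**Existence and size.** Existence is known for $f\in L^1$ [BO] and for various classes of measures [K, H, OP2]. For $p=2$, with $G$ the Green operator, the general sufficient condition is $G\mu\not\equiv\infty$. It comes with the one-sided bound $u^{1+\gamma}\le(1+\gamma)G\mu$; see [K, H, GV] for results of this type. For $u=G(u^q\mu)$ with $0<q<1$, sharp existence criteria and two-sided estimates are known in terms of intrinsic, variationally defined potentials [CV, V]. I know of no counterpart for $q<0$.

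**Energy.** For the Laplacian on smooth domains and $f\asymp1$, one has $u\in H^1_0$ exactly when $\gamma<3$ [LM]. For $\gamma,r>1$, this holds for all $f\in L^r$ exactly when $\gamma<3-2/r$ [OP1]. For an individual positive $f\in L^1$ and $\gamma>1$, Sun and Zhang [SZ] reduced the question to the existence of some $v\in H_0^1$ with $\int f|v|^{1-\gamma}<\infty$. For $\gamma<1$ the question is governed by trace inequalities [H], which Maz'ya and Netrusov characterized by capacities [M, §11.6].

**Boundary behaviour.** Sharp rates for power weights on smooth domains are in [GL, AR]. Guo, Li and Zhang [GLZ] treated the Laplacian on Lipschitz domains by comparison with cones. In a critical cone, their lower and upper bounds are $r^\phi(\log\frac1r)^{1/(1+\gamma)}$ and $r^\phi\log\frac1r$. They closed this gap under an extra solvability assumption. Wu and Zhang [WZ] found the exact rate for cones that are $C^{1,1}$ away from the vertex.

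### 1.2. Setting

Put $\kappa=p-1+\gamma$ and

$$\mathcal E(v)=a\int|\nabla v|^p+b\iint_{\mathbb R^{2N}}\frac{|v(x)-v(y)|^p}{|x-y|^{N+sp}},$$

with the normalization $\mathcal L=\mathcal E'/p$. Let $X$ be the completion of $C_c^\infty(\Omega)$ under $\mathcal E^{1/p}$. Thus $X=W_0^{1,p}(\Omega)$ if $a>0$. We write $\operatorname{cap}$ for the capacity defined by $\mathcal E$ and use quasi-continuous representatives.

Throughout, $\mu\neq0$ is a nonnegative Radon measure on $\Omega$ which is *diffuse*, meaning that it vanishes on sets of zero capacity. Its mass may be infinite. In particular, every nonzero $0\le f\in L^1_{\rm loc}(\Omega)$ is allowed.

We use the standard approximation. Choose $0\le\chi_n\uparrow1$ ($\mu$-a.e.) such that $\mu_n=\chi_n\mu$ is finite and belongs to $X^*$ [FP]. When $p=2$, we also require $G\mu_n$ to be bounded [FOT, Theorem 2.2.4]. For $\mu=f\,dx$ one can take $\mu_n=\min(f,n)\,dx$. Convex minimization gives a unique $u_n\in X$ with

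$$\mathcal Lu_n=\nu_n:=(u_n+1/n)^{-\gamma}\mu_n,\qquad u_n\ge0.$$

Testing with $(u_n-u_{n+1})^+$ shows that $u_n$ increases. We set

$$u=\lim_n u_n\in[0,\infty].$$

For $p=2$, a *solution* of (1) is a positive function $v\not\equiv\infty$ satisfying $v=G[v^{-\gamma}\mu]$. Section 2 shows that a solution, if there is one, equals $u$, and that this notion includes the weak solutions of [AR].

For any $p$, a *finite-energy solution* is a function $0\le v\in X$ such that $v^{-\gamma}\in L^1_{\rm loc}(\mu)$ and (1) holds in distributions.

### 1.3. Results

To my knowledge, Theorem A, the case $\theta<1$ of Theorem B, and Theorem C are new even for the Laplacian.

For $p=2$ and a nonzero Green potential $h\not\equiv\infty$, define

$$\mathbf P_\mu(h)=\sup\Big\{\int hV^{\frac{\gamma}{1+\gamma}}\,d\mu:\ V\ge0,\ \ G[hV\mu]\le h\Big\},\qquad \mathbf P\mu(x)=\mathbf P_\mu(G(x,\cdot)).$$

The constraint on $V$ is linear, and the definition does not involve the unknown.

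**Theorem A (solvability and size).** *Let $p=2$, let $\Omega$ be any bounded domain, and fix a ball $B\Subset\Omega$. The following are equivalent:*

1. *Problem (1) has a solution.*
2. *$\mathbf P\mu(x)<\infty$ for some $x\in\Omega$.*
3. *$\mathbf P_\mu(G1_B)<\infty$.*

*The solution is then unique, and at every $x\in\Omega$,*

$$\mathbf P\mu(x)\le u(x)\le(1+\gamma)^{\frac1{1+\gamma}}\,\mathbf P\mu(x). \tag{2}$$

*For each $\gamma$, both constants are optimal, already for the Laplacian in a ball.*

The factor in (2) never exceeds $e^{1/e}<1.45$.

Next, with $E$ ranging over Borel sets of finite capacity, put

$$K(\lambda)=\inf_E\{\lambda\operatorname{cap}E+\mu(\Omega\setminus E)\},\qquad D(\lambda)=\sup_E\{\mu(E)-\lambda\operatorname{cap}E\},$$

$$I_\theta(\mu)=\begin{cases}\int_0^\infty K(\lambda)\lambda^{\theta-2}\,d\lambda,&0<\theta<1,\\ \mu(\Omega),&\theta=1,\\ \int_0^\infty D(\lambda)\lambda^{\theta-2}\,d\lambda,&\theta>1.\end{cases}$$

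**Theorem B (energy).** *Let $1<p<\infty$, let $\Omega$ be any bounded domain, and let $\alpha>1-1/p$. Put $\theta=p\alpha/\kappa$. Then $u^\alpha\in X$ if and only if $I_\theta(\mu)<\infty$. Moreover,*

$$\mathcal E(u^\alpha)\asymp I_\theta(\mu),$$

*with constants depending only on $p,\gamma,\alpha$. Problem (1) has a finite-energy solution, necessarily unique, if and only if $I_{p/\kappa}(\mu)<\infty$.*

The range $\theta\ge1$ is close to the trace theory cited above. The range $\theta<1$ contains the Lazer–McKenna problem $\alpha=1$, $\gamma>1$. The restriction on $\alpha$ is natural: for $p=2$, $a>0$ and $C^{1,1}$ domains, the bound $u\gtrsim\delta$ and Hardy's inequality exclude $\alpha\le\frac12$, as in [AR].

For the third theorem, let $p=2$ and $N\ge3$, and let $\Omega$ be Lipschitz with diameter $d$. Put $\tau=2$ if $a>0$, and $\tau=2s$ if $a=0$. Fix $x_0\in\Omega$ and let $g=\min(G(x_0,\cdot),1)$.

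Call $F:\Omega\to(0,\infty)$ *tame* if $F\asymp F(x)$ on $B_x:=B(x,\delta(x)/2)$, uniformly in $x$. For $\delta(x)\le r\le2d$, choose measurably a point $x_r\in\Omega$ with $|x_r-x|\le r$ and $\delta(x_r)\asymp r$, taking $x_{\delta(x)}=x$. Put $\varrho(x,y)=|x-y|+\delta(x)+\delta(y)$. We use the following property:

$$g\text{ is tame},\qquad G(x,y)\asymp\frac{g(x)g(y)}{g(x_{\varrho(x,y)})^2}|x-y|^{\tau-N},\qquad G(x,y)\lesssim|x-y|^{\tau-N}. \tag{G}$$

It holds for $-\Delta$ [B] and for $(-\Delta)^s$ [J] on every bounded Lipschitz domain. It also holds for the mixed operator on $C^{1,1}$ domains, where $G$ is comparable to the Green function of $-\Delta$ and $g\asymp\delta$ [CKSV]. We do not claim (G) for the mixed operator on general Lipschitz domains.

**Theorem C (explicit boundary behaviour).** *Assume (G). Let $\mu=f\,dx$ with $f$ tame, and put $m=(\delta^\tau f)^{1/(1+\gamma)}$. Suppose that, for some $\varepsilon>0$,*

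$$\int_{\Omega\cap B(x,r)}\Big(\frac r\delta\Big)^{\varepsilon}\frac{gm}{\delta^\tau}\,dy\lesssim r^{N-\tau}g(x_r)m(x_r)\qquad(x\in\Omega,\ \delta(x)\le r\le2d). \tag{H}$$

*Then (1) is solvable and, uniformly for $x\in\Omega$,*

$$u(x)\asymp\inf_{t>0}\Big\{t\,g(x)+\int_\Omega\frac{G(x,y)f(y)}{(t\,g(y)+m(y))^{\gamma}}\,dy\Big\}. \tag{3}$$

*In the three cases listed after (G), condition (H) holds whenever $f\asymp\delta^{-\zeta}$ with $\zeta<\tau$.*

Thus only one real parameter has to be optimized. For example, in the borderline case $\gamma+\zeta=1$ of [AR], we have $m\asymp g\asymp\delta$, and (3) gives $u\asymp\delta\log^{1/(1+\gamma)}(d/\delta)$. Section 6 gives consequences of all three theorems, including a continuum of new logarithmic rates in critical cones.

## 2. Potential theory

In Sections 2 and 3, $p=2$, so $\kappa=1+\gamma$. The form $\mathcal E$ is a transient, irreducible, regular Dirichlet form with a transition density. Its Green function is symmetric, positive and lower semicontinuous. Let $\mathcal S$ be the cone of excessive functions. For the Laplacian, these are the nonnegative superharmonic functions together with $+\infty$. We use three standard facts [BG, FOT].

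- The cone $\mathcal S$ contains the nonnegative constants and all potentials, and is closed under minima and increasing limits. Each member is an increasing limit of potentials. An a.e. inequality between members holds everywhere. A member not identically infinite is locally integrable and finite quasi-everywhere.
- If $0\le\sigma\in X^*$, then $G\sigma$ is the quasi-continuous solution in $X$ of $\mathcal Lv=\sigma$. We therefore take $u_n=G\nu_n$ everywhere.
- **Domination principle.** If $\sigma$ is diffuse, $G\sigma\not\equiv\infty$, $h\in\mathcal S$, and $G\sigma\le h$ holds $\sigma$-a.e., then it holds everywhere.

**Lemma 1.** *Let $v=G\sigma\not\equiv\infty$, with $\sigma$ diffuse.*

*(a) For $h\in\mathcal S$, we have $v\le h+G[1_{\{v>h\}}\sigma]$.*

*(b) If $v'=G\sigma'\not\equiv\infty$ and $\sigma\le\sigma'$ on $\{v>v'\}$, then $v\le v'$.*

*Proof.* Domination gives $G[1_{\{v\le h\}}\sigma]\le h$, which proves (a).

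For (b), put $\sigma_0=1_{\{v>v'\}}\sigma\le\sigma'$. The inequality $G[\sigma-\sigma_0]\le G[\sigma'-\sigma_0]$ holds on $\{v\le v',\,v<\infty\}$. This set carries $\sigma-\sigma_0$, so the inequality holds everywhere. Now add $G\sigma_0$. ∎

**Lemma 2.** *Problem (1) is solvable if and only if $u\not\equiv\infty$. In that case $u$ is its only solution.*

*Proof.* By Lemma 1(b), any solution dominates every $u_n$, and any two solutions dominate each other.

Suppose that $u\not\equiv\infty$. Then $u$ is positive, and finite $\mu$-a.e. Fatou's lemma gives $G[u^{-\gamma}\mu]\le u$. For $0<\epsilon<1$, Lemma 1(a) gives

$$u_n\le\epsilon u+G[1_{\{u_n>\epsilon u\}}\nu_n].$$

The last measure has density at most $(\epsilon u)^{-\gamma}$ with respect to $\mu$. Wherever $u$ is finite, dominated convergence therefore yields $(1-\epsilon)u\le G[u^{-\gamma}\mu]$. Hence $u=G[u^{-\gamma}\mu]$ a.e., and so everywhere. ∎

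**Remark (weak solutions).** Let $a>0$. Suppose that $0\le v\in H^1_{\rm loc}(\Omega)$ vanishes outside $\Omega$, that $\mathcal Lv=\nu\ge0$, and that $(v-\epsilon)^+\in X$ for all $\epsilon>0$. This is the boundary condition of [AR]. We claim that $v=G\nu$.

Take smooth $\Omega_j\Subset\Omega$ increasing to $\Omega$, and let $\mathsf R_jz\in H_0^1(\Omega_j)$ solve $\mathcal L\mathsf R_jz=\mathcal Lz$ in $\Omega_j$. Then $\mathsf R_jv\uparrow G\nu$. On $X$ the maps $\mathsf R_j$ are orthogonal projections, so $\mathsf R_j(v-\epsilon)^+\to(v-\epsilon)^+$. For $z=\min(v,\epsilon)$, the weak maximum principle gives $0\le z-\mathsf R_jz\le\epsilon$. Thus $|v-G\nu|\le\epsilon$ a.e., proving the claim.

Consequently, the uniqueness and nonexistence assertions of Theorem A apply to such weak solutions.

## 3. Proof of Theorem A

Let $h=G\omega\not\equiv\infty$, with $\omega\ne0$. We prove

$$\mathbf P_\mu(h)\le\int u\,d\omega\le\kappa^{1/\kappa}\,\mathbf P_\mu(h). \tag{4}$$

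Taking $\omega$ to be a point mass or $1_B\,dx$, and using Lemma 2, then gives everything except optimality.

**Lower bound.** We may assume that $u\not\equiv\infty$. Put $\nu=u^{-\gamma}\mu$, so that $\int h\,d\nu=\int u\,d\omega$. If $V$ is admissible, symmetry of $G$ gives

$$\int hVu\,d\mu=\int G[hV\mu]\,d\nu\le\int h\,d\nu.$$

By Hölder's inequality,

$$\int hV^{\gamma/\kappa}d\mu\le\Big(\int hu^{-\gamma}d\mu\Big)^{1/\kappa}\Big(\int hVu\,d\mu\Big)^{\gamma/\kappa}\le\int u\,d\omega.$$

**Upper bound.** We build a nearly optimal $V$ from the resolvent of the linearized equation. Fix $n$ with $\mu_n\ne0$, and set

$$\sigma=(u_n+1/n)^{-\kappa}\mu_n,\qquad T\varphi=G[\varphi\sigma].$$

The measure $\sigma$ is finite and equivalent to $\nu_n$, and $T1$ is bounded. By Schur's test, $T$ is bounded on $L^2(\sigma)$. It is also self-adjoint and positive semidefinite. Hence $I+\lambda T$ is invertible for $\lambda\ge0$.

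*Step 1: positivity.* If $e\in\mathcal S\cap L^2(\sigma)$ and $z=(I+\lambda T)^{-1}e$, then

$$z\ge0\quad\sigma\text{-a.e.},\qquad \lambda G[z\sigma]\le e\quad\text{everywhere}. \tag{5}$$

Indeed, $\lambda G[z^+\sigma]\le e+\lambda G[z^-\sigma]$ holds $\sigma$-a.e. on $\{z>0\}$. By domination it holds everywhere. Thus $z=e-\lambda Tz\ge0$, and (5) follows. In particular, $R_\lambda=(I+\lambda T)^{-1}T$ preserves positivity.

*Step 2: log-convexity.* Fix $M>0$ and put $z_\lambda=(I+\lambda T)^{-1}\min(h,M)$. Then

$$(-\partial_\lambda)^jz_\lambda=j!\,R_\lambda^jz_\lambda\ge0.$$

For $0\le\psi\in L^2(\sigma)$, the function $\lambda\mapsto\int\psi z_\lambda\,d\sigma$ is therefore completely monotone. By Bernstein's theorem it is log-convex. Since $\gamma=\frac1\kappa\cdot0+\frac\gamma\kappa\cdot\kappa$, the arithmetic–geometric mean inequality gives, for every $t>0$,

$$\int\psi z_\gamma\,d\sigma\le\int\psi\Big(\frac{t^{-\gamma}}\kappa z_0+\frac{\gamma t}\kappa z_\kappa\Big)d\sigma.$$

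As $\psi$ is arbitrary, the corresponding pointwise inequality holds $\sigma$-a.e. Taking the infimum over rational $t$, and using $z_0\le h$, we get

$$z_\gamma\le h^{1/\kappa}z_\kappa^{\gamma/\kappa}\qquad\sigma\text{-a.e.} \tag{6}$$

*Step 3: the choice of $V$.* Let $V=\kappa z_\kappa(u_n+1/n)^{-\kappa}\chi_n/h$. By (5), $G[hV\mu]=\kappa G[z_\kappa\sigma]\le h$, so $V$ is admissible. By (6) and $\chi_n^{\gamma/\kappa}\ge\chi_n$,

$$\mathbf P_\mu(h)\ge\kappa^{\gamma/\kappa}\int z_\gamma\,d\nu_n.$$

On the other hand, $u_n\sigma\le\nu_n$, so

$$\int\min(h,M)\,d\nu_n=\int z_\gamma\,d\nu_n+\gamma\int z_\gamma u_n\,d\sigma\le\kappa\int z_\gamma\,d\nu_n\le\kappa^{1/\kappa}\mathbf P_\mu(h).$$

As $M\to\infty$, the left side tends to $\int u_n\,d\omega$. Letting $n\to\infty$ proves (4).

**Optimality.** Take $\mathcal L=-\Delta$ in the unit ball.

First let $\mu$ be uniform on a concentric sphere, normalized so that $G\mu=1$ on and inside that sphere. Then $u=G\mu$. By domination, $V=1$ is admissible for $h=G(0,\cdot)$. Hence $\mathbf P\mu(0)=u(0)=1$.

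For the upper constant, note that $V$ admissible for $G(x,\cdot)$ satisfies $\int G(x,\cdot)V\,d\mu\le1$, because $1$ is an increasing limit of potentials. Hölder's inequality then gives $(\mathbf P\mu)^\kappa\le G\mu$. Now take

$$u(x)=\frac1{2-\log(1-|x|^2)},\qquad f=-u^\gamma\Delta u>0.$$

Direct differentiation gives $|\nabla u|^2/(-u\Delta u)\to0$ at the boundary. Thus $-\Delta u^\kappa=\kappa(1-o(1))f$. Compact subsets contribute only $O(\delta)=o(u^\kappa)$ to the Green potentials, so $u^\kappa/Gf\to\kappa$. Therefore $u/\mathbf Pf\to\kappa^{1/\kappa}$ at the boundary. ∎

## 4. Proof of Theorem B

Here $1<p<\infty$. We need three classical tools: Maz'ya's capacitary inequality, Picone's inequality, and a chain rule inequality. Put $\beta=p\alpha-p+1>0$.

**Lemma 3.** *(a) For $0\le v\in X$, we have $\int_0^\infty\operatorname{cap}\{v>t\}\,d(t^p)\le C_p\,\mathcal E(v)$.*

*Now let $0\le w\in X$ satisfy $\mathcal Lw=\nu\ge0$.*

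*(b) For every Borel set $E$, we have $\int_Ew^{1-p}\,d\nu\le\operatorname{cap}E$.*

*(c) If $\nu$ is finite and $w_M=\min(w,M)$, then $w_M^\alpha\in X$ and $\mathcal E(w_M^\alpha)\le\frac{\alpha^p}{\beta}\int w_M^\beta\,d\nu$.*

*Proof.* (a) The truncations $v_j=\min((v-2^j)^+,2^j)$ satisfy $\sum_{j\in\mathbb Z}\mathcal E(v_j)\le\mathcal E(v)$ and $\operatorname{cap}\{v>2^{j+1}\}\le2^{-jp}\mathcal E(v_j)$. Sum over $j$.

(b) The local and discrete Picone inequalities [AH, BF] give

$$\int\frac{\varphi^p}{(w+\epsilon)^{p-1}}\,d\nu=\Big\langle\mathcal Lw,\frac{\varphi^p}{(w+\epsilon)^{p-1}}\Big\rangle\le\mathcal E(\varphi)$$

for $0\le\varphi\in C_c^\infty(\Omega)$. Letting $\epsilon\downarrow0$ proves the claim for compact $E$. Inner regularity gives the general case.

(c) Let $\psi'(t)=\beta t^{\beta-1}1_{(\epsilon,M)}(t)$ and $\Psi'=(\psi')^{1/p}$, with $\psi(0)=\Psi(0)=0$. Hölder's inequality gives

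$$|\Psi(t)-\Psi(t')|^p\le|t-t'|^{p-1}|\psi(t)-\psi(t')|.$$

Hence $\mathcal E(\Psi(w))\le\langle\mathcal Lw,\psi(w)\rangle\le\int w_M^\beta\,d\nu$. As $\epsilon\downarrow0$, $\Psi(w)$ increases to $\beta^{1/p}w_M^\alpha/\alpha$. The claim follows by weak compactness. ∎

**Upper bound.** Put $\sigma_n=u_n^{1-p}\nu_n$. It satisfies two bounds:

$$\sigma_n\le\operatorname{cap},\qquad \sigma_n\le u_n^{-\kappa}\mu.$$

Suppose that $\theta<1$. Use the first bound on $E$ and the second on $\Omega\setminus E$, and then optimize over $E$. This gives

$$\sigma_n\{u_n^\kappa>\lambda\}\le K(\lambda)/\lambda.$$

Consequently,

$$\int u_n^\beta\,d\nu_n=\int u_n^{\kappa\theta}\,d\sigma_n\le\theta I_\theta(\mu).$$

Suppose that $\theta\ge1$, and put $w=\min(u_n,M)$. Since $\beta-\gamma=\kappa(\theta-1)$,

$$\int w^\beta\,d\nu_n\le\int w^{\kappa(\theta-1)}\,d\mu.$$

For $\theta=1$, the right side is $\mu(\Omega)$. For $\theta>1$, apply $\mu(E)\le D(\epsilon\lambda)+\epsilon\lambda\operatorname{cap}E$ to $E=\{w^\kappa>\lambda\}$. Integrating and using Lemma 3(a), we obtain

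$$\int w^{\kappa(\theta-1)}\,d\mu\le C\epsilon^{1-\theta}I_\theta(\mu)+C\epsilon\,\mathcal E(w^\alpha).$$

The last term is finite. For small $\epsilon$ it can be absorbed in Lemma 3(c).

In all cases, Lemma 3(c) yields $\mathcal E(\min(u_n,M)^\alpha)\le CI_\theta(\mu)$. If $I_\theta(\mu)<\infty$, weak compactness gives $u^\alpha\in X$ with the same bound.

**Lower bound.** Suppose that $u^\alpha\in X$. Since $(u_n+1/n)^{-\kappa}\mu_n\le\sigma_n$, Fatou's lemma gives

$$\sigma:=u^{-\kappa}\mu\le\operatorname{cap}. \tag{7}$$

In particular, $u>0$ $\mu$-a.e. The quasi-continuous representative of $u^\alpha$ dominates each $u_n^\alpha$ quasi-everywhere, and hence dominates their pointwise limit. So $u<\infty$ $\mu$-a.e. By (7) and Lemma 3(a),

$$\int u^{\kappa(\theta-1)}d\mu=\int u^{\kappa\theta}d\sigma\le\int_0^\infty\operatorname{cap}\{u^\kappa>\lambda\}\,d(\lambda^\theta)\le C\mathcal E(u^\alpha). \tag{8}$$

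For $\theta=1$, this is the claim. For the other cases, the choice $E=\{u^\kappa>\lambda\}$ and inequality (7) give, respectively,

$$K(\lambda)\le\lambda\operatorname{cap}\{u^\kappa>\lambda\}+\mu\{u^\kappa\le\lambda\},\qquad D(\lambda)\le\mu\{u^\kappa>\lambda\}.$$

Integrating the relevant inequality against $\lambda^{\theta-2}d\lambda$ and using (8) gives $I_\theta(\mu)\le C\mathcal E(u^\alpha)$.

**Finite-energy solutions.** Any finite-energy solution satisfies (7), by Lemma 3(b). The preceding argument then gives $I_{p/\kappa}(\mu)<\infty$. The equation extends to test functions in $X$, so testing with the difference of two solutions proves uniqueness.

Conversely, suppose that $I_{p/\kappa}(\mu)<\infty$. Then $u_n\rightharpoonup u$ in $X$. Since $u_n\le u$,

$$\mathcal E(u_n)\le\langle\mathcal Lu_n,u\rangle\le\mathcal E(u_n)^{1-1/p}\mathcal E(u)^{1/p}.$$

By uniform convexity, $u_n\to u$ strongly. Thus $\mathcal Lu_n\to\mathcal Lu$, and the pointwise limit $u$ is quasi-continuous. For $0\le\varphi\in C_c^\infty(\Omega)$, Lemma 3(b) gives

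$$0\le\int\varphi\,d\nu_n-\int\varphi\max(u_n+1/n,\epsilon)^{-\gamma}d\mu_n\le\epsilon^{p-1}\|\varphi\|_\infty\operatorname{cap}(\operatorname{supp}\varphi).$$

Letting $n\to\infty$ and then $\epsilon\downarrow0$ gives $\langle\mathcal Lu,\varphi\rangle=\int\varphi u^{-\gamma}d\mu$. ∎

## 5. Proof of Theorem C

As in [WZ], we start from Green function estimates. The main point is that, when computing $u(x)$, one may replace $u(y)$ in the source term by $\frac{u(x)}{g(x)}g(y)+m(y)$. These two functions need not be pointwise comparable, so the replacement has to be justified in an integrated sense.

**The kernel.** By Harnack chains, a tame function has comparable values at $x$ and $y$ whenever $|x-y|\lesssim\min(\delta(x),\delta(y))$. In particular, (H) remains true if $B(x,r)$ is enlarged by a fixed factor. Put

$$\Lambda(x,r)=g(x_r)^2r^{N-\tau},\qquad k(x,y)=1/\Lambda(x,\varrho(x,y)).$$

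For $\delta(x)\le\rho\le r$ we have $g(x_\rho)\lesssim g(x_r)$. To see this, apply both estimates in (G) to $x_\rho$ and a point of $B_{x_r}$ at distance $\asymp r$ from $x_\rho$. It follows that $k$ is tame in each variable, uniformly in the other, and that

$$k(x,y)\asymp k(y,x),\qquad k(x,y)\lesssim k(x,z)\ \text{ if }\ \varrho(x,z)\lesssim\varrho(x,y). \tag{9}$$

Note also that $\varrho$ satisfies the triangle inequality.

By (G), $G(x,y)\gtrsim g(x)g(y)k(x,y)$ everywhere, with comparability for $y\notin B_x$. For $y\in B_x$ we have $G(x,y)\asymp|x-y|^{\tau-N}$. Hence, for tame $F$,

$$GF(x)\asymp g(x)\int k(x,y)g(y)F(y)\,dy,\qquad GF\gtrsim\delta^\tau F. \tag{10}$$

Indeed, $B_x$ contributes $\asymp\delta(x)^\tau F(x)$ to both sides of the first estimate.

**Step 1: existence.** Put $F_0=m\delta^{-\tau}=fm^{-\gamma}$ and $d\Pi=gF_0\,dy$. By (H), $\Pi(\Omega)<\infty$. This is the only consequence of (H) used in this step.

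Since $k(x,\cdot)$ is bounded for each $x$, (10) shows that $v=GF_0$ is finite and $v\gtrsim m$. Lemma 1(a) gives

$$u_n\le v+G[fv^{-\gamma}]\lesssim v.$$

So $u$ is finite everywhere and solves (1).

**Step 2: first estimates.** On $B_x$ we have $G1_{B_x}\lesssim|B_x|\,G(x,\cdot)$. By domination this holds everywhere. Integrating against $fu^{-\gamma}dy$ shows that the mean of $u$ over $B_x$ is $\lesssim u(x)$. Jensen's inequality then gives

$$u(x)\ge\int_{B_x}G(x,y)fu^{-\gamma}dy\gtrsim\delta(x)^\tau f(x)u(x)^{-\gamma}.$$

Thus $u\gtrsim m$. On $\{u>tg\}$ we therefore have $u\gtrsim tg+m$. Lemma 1(a) with $h=tg$ now proves the upper bound for $u$ in (3).

Moreover, $fu^{-\gamma}\lesssim F_0$, so $B_x$ contributes $O(m(x))$ to $u(x)$. Hence

$$u(x)\asymp m(x)+g(x)\int k(x,y)\,gfu^{-\gamma}\,dy,$$

which shows that $u$ is tame. Set $w=u/g$ and $\eta=(m/u)^\gamma\lesssim1$. By (10),

$$w(x)\asymp\int k(x,z)\eta(z)\,d\Pi(z). \tag{11}$$

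**Step 3: a chain inequality.** Fix $x$ and put $t=w(x)$. Given $y\in\Omega$, let $\rho_j=2^j\delta(y)$ and $y^j=y_{\rho_j}$ for $0\le j\le J$, where $\rho_J\le\varrho(x,y)<2\rho_J$. We claim that

$$\Big(\frac{m(y)}{tg(y)+m(y)}\Big)^\gamma\lesssim S(y):=\sum_{j=0}^J2^{\varepsilon j}\eta(y^j). \tag{12}$$

For every $z$ we have $\varrho(y,z)\lesssim\varrho(y^j,z)$. By (9) and (11), it follows that $w(y^j)\lesssim w(y)$.

Now split the integral (11) for $w(y)$. Where $\varrho(y,z)\ge\varrho(x,y)$, we have $\varrho(x,z)\le2\varrho(y,z)$. There $k(y,z)\lesssim k(x,z)$, so this region contributes $O(t)$.

The remaining region is covered by the sets $\{z:\rho_j\le\varrho(y,z)<2\rho_j\}$, $0\le j\le J$. On the $j$-th set, $k(y,z)\asymp1/\Lambda(y,\rho_j)$. By (H) and $\eta\lesssim1$, its contribution is

$$\lesssim\frac{m(y^j)}{g(y^j)}=w(y^j)\eta(y^j)^{1/\gamma}\lesssim w(y)\,2^{-\varepsilon j/\gamma}S(y)^{1/\gamma}.$$

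Summing over $j$ gives

$$w(y)\le Ct+C\,S(y)^{1/\gamma}w(y).$$

If $CS(y)^{1/\gamma}\le\frac12$, then $u(y)\le2Ct\,g(y)$, and the left side of (12) is $\lesssim\eta(y)\le S(y)$. Otherwise $S(y)\gtrsim1$, while the left side is at most $1$. This proves (12).

**Step 4: integration.** The function $\Phi=k(x,\cdot)\eta$ is tame, uniformly in $x$. Since $\varrho(x,y^j)\lesssim\varrho(x,y)$, (9) gives $k(x,y)\lesssim k(x,y^j)$. The balls $B_{y^j}$ have bounded overlap, because $\delta\asymp\rho_j$ on $B_{y^j}$. Hence, for a fixed $M$,

$$k(x,y)S(y)\lesssim\sum_j2^{\varepsilon j}\Phi(y^j)\lesssim\int_{\{z:\,|y-z|\le M\delta(z)\}}\Big(\frac{\delta(z)}{\delta(y)}\Big)^\varepsilon\frac{\Phi(z)}{\delta(z)^N}\,dz.$$

Integrate against $d\Pi(y)$, exchange the integrals, and apply (H) at the centre $z$. With (11), this gives

$$\int k(x,y)S(y)\,d\Pi(y)\lesssim\int\Phi\,d\Pi\asymp t.$$

The function $f(tg+m)^{-\gamma}=F_0\,\big(m/(tg+m)\big)^\gamma$ is tame, uniformly in $t$. By (10) and (12),

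$$G[f(tg+m)^{-\gamma}](x)\lesssim t\,g(x)=u(x).$$

This completes the proof of (3).

**Step 5: power weights.** Let $f\asymp\delta^{-\zeta}$ with $\zeta<\tau$, so that $m\asymp\delta^{(\tau-\zeta)/\kappa}$. It suffices to prove, uniformly in $\rho$,

$$\int_{B(x,r)\cap\{\rho<\delta\le2\rho\}}g\,\delta^{-\tau}\,dy\lesssim r^{N-\tau}g(x_r). \tag{13}$$

Summing over dyadic $\rho\le2r$ then gives (H) for any $0<\varepsilon<(\tau-\zeta)/\kappa$.

For $-\Delta$, harmonic measure satisfies $\omega^{x_0}(B(y,2r))\asymp r^{N-2}g(y_r)$ for $\delta(y)\le r\le 2d$ [D]. Apply this with $r=\delta(y)$ and use Fubini's theorem. The left side of (13) is then $\lesssim\omega^{x_0}(B(x,5r))\lesssim r^{N-2}g(x_r)$.

The mixed case on $C^{1,1}$ domains follows, because the two functions $g$ are comparable.

For $(-\Delta)^s$, the Ikeda–Watanabe formula shows that $G\big[\int_{\Omega^c}|\cdot-z|^{-N-2s}dz\big]$ is a constant multiple of a probability. The exterior cone condition therefore gives $G[\delta^{-2s}]\le C$. Evaluate this at $x_r$, and use $G(x_r,y)\gtrsim g(y)/(r^{N-2s}g(x_r))$ for $y\in\Omega\cap B(x,r)$. This yields (13). ∎

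## 6. Consequences

**Corollary 1.** *Let $p=2$, $a>0$, $N\ge3$, and let $\Omega$ be $C^{1,1}$. For every $\mu$, problem (1) is solvable if and only if the same problem for $-\Delta$ is solvable, and the two solutions are pointwise comparable. For $f=|x-\xi|^{-\beta}$ with $\xi\in\partial\Omega$, a solution exists if and only if*

$$\beta<N+1+\gamma(N-1).$$

The linear problem requires $\beta<N+1$. So the condition $G\mu\not\equiv\infty$ is far from necessary.

*Proof.* Comparable Green functions give comparable potentials $\mathbf P\mu$, which proves the first assertion.

For the example, $f$ is tame and $\Pi(\Omega)\asymp\int\delta^{2/\kappa-1}|y-\xi|^{-\beta/\kappa}dy$. This is finite in the stated range, so Step 1 of Section 5 gives existence.

Conversely, let $h=G1_B\asymp\delta$. For $j>j_0$, let $U_j$ be the ball of radius $2^{-j-2}$ centred on the inner normal at distance $2^{-j}$ from $\xi$. These balls are disjoint. We have $G[4^jh1_{U_j}]\lesssim h$ on $U_j$, and hence everywhere. For small $c>0$, the formula

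$$Vf=\frac cn\sum_{j=j_0+1}^{j_0+n}4^j1_{U_j}$$

therefore defines an admissible $V$. If $\beta\ge N+1+\gamma(N-1)$, then

$$\mathbf P_\mu(h)\gtrsim n^{-\gamma/\kappa}\sum_{j=j_0+1}^{j_0+n}2^{j((\beta+2\gamma)/\kappa-N-1)}\ge n^{1/\kappa}\longrightarrow\infty.$$

By Theorem A there is no solution. ∎

**Corollary 2.** *Let $a>0$, $\mu=f\,dx$, $1-1/p<\alpha<\kappa/p$, and $\theta=p\alpha/\kappa$. Suppose that $\Omega$ supports Hardy's inequality $\int|v/\delta|^p\lesssim\int|\nabla v|^p$ on $W_0^{1,p}$. With $Q$ ranging over Whitney cubes of side $\ell_Q$,*

$$\int_\Omega\frac{(\delta^pf)^\theta}{\delta^p}\,dx\lesssim\mathcal E(u^\alpha)\lesssim\sum_Q\ell_Q^{N-p}\Big(\ell_Q^{p-N}\int_Qf\Big)^\theta, \tag{14}$$

*where $\mathcal E=\infty$ outside $X$. The outer terms are comparable for tame $f$. If $\Omega$ is Lipschitz and $1\le r\le\infty$, then $u^\alpha\in W_0^{1,p}$ for every nonnegative $f\in L^r$ if and only if*

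$$\alpha>\frac{(p-1)(p-1+\gamma)}{p\,(p-1/r)}.$$

*Proof.* Hardy's inequality gives $\operatorname{cap}E\gtrsim\int_E\delta^{-p}$. Also, $\operatorname{cap}Q\lesssim\ell_Q^{N-p}$. Taking unions of Whitney cubes as competitors for the upper bound, we get

$$\int\min(\lambda\delta^{-p},f)\,dx\lesssim K(\lambda)\lesssim\sum_Q\min\Big(\lambda\ell_Q^{N-p},\int_Qf\Big).$$

Integration against $\lambda^{\theta-2}d\lambda$ and Theorem B give (14).

The stated condition on $\alpha$ is equivalent to $p(1-\theta)+\theta/r<1$. If it holds, Hölder's inequality shows that the right side of (14) is finite. If it fails, $f=\delta^{-1/r}\log^{-1/\theta}(2\operatorname{diam}\Omega/\delta)$ belongs to $L^r$ and makes the left side infinite. ∎

For $p=2$ and $\gamma+1/r\ge1$, this replaces the sufficient condition $\alpha>\frac{r\gamma+1}{2r}$ of [AR] by the sharp condition $\alpha>\frac{r(1+\gamma)}{2(2r-1)}$. For $p=2$, $f=1$ and $\gamma>1$, on any domain supporting Hardy's inequality, (14) gives

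$$u\in H_0^1(\Omega)\iff\int_\Omega\delta^{-2(\gamma-1)/(\gamma+1)}dx<\infty.$$

On smooth domains this is the Lazer–McKenna condition $\gamma<3$.

Finally, let $\mathcal C\subset\mathbb R^N$, $N\ge3$, be a cone lying above a Lipschitz graph, and put $\Sigma=\mathcal C\cap\mathbb S^{N-1}$. Let $H$ be its positive homogeneous harmonic function vanishing on $\partial\mathcal C$. The cone is *critical* if the degree of $H$ is $\phi=2/(1+\gamma)$.

**Corollary 3.** *Let $\mathcal C$ be critical, $\Omega=\mathcal C\cap B(0,1)$, $\mathcal L=-\Delta$ and $f\asymp1$. Define*

$$A(t)=\int_\Sigma H\,\big(tH+\operatorname{dist}(\cdot,\partial\mathcal C)^\phi\big)^{-\gamma}dS.$$

*For fixed $e\in\Sigma$, as $r\downarrow0$,*

$$u(re)\asymp r^\phi\inf_{t>0}\{t+A(t)\log(1/r)\}. \tag{15}$$

*In particular:*

*(a) The estimate $u(re)\asymp r^\phi(\log\frac1r)^{1/(1+\gamma)}$ holds if and only if $\int_\Sigma H^{1-\gamma}dS<\infty$. It therefore always holds for $\gamma\le1$.*

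*(b) Let $N=3$ and $1<\gamma<2$. If $\Sigma$ is a spherical polygon with smallest angle $\pi/q$, where $q>2/(\gamma-1)$, then*

$$u(re)\asymp r^\phi\Big(\log\frac1r\Big)^{\frac12-\frac1{q(1+\gamma)}}.$$

*Proof.* The boundary Harnack principle gives $g\asymp H$ in $\Omega\cap B(0,\frac12)$. Also $m\asymp\delta^\phi$ and $k(re,y)\asymp(r+|y|)^{2-N-2\phi}$. The integrand defining $A$ is homogeneous of degree $2\phi-2$. By (10), the part of $G[f(tg+m)^{-\gamma}](re)/g(re)$ coming from $|y|<\frac12$ is comparable to

$$A(t)\int_0^{1/2}\frac{\rho^{N+2\phi-3}}{(r+\rho)^{N+2\phi-2}}\,d\rho\asymp A(t)\log(1/r).$$

The remaining part is $O(\Pi(\Omega))$. It can be absorbed, since the infimum in (15) is at least $\min(1,A(1))$ for small $r$. Theorem C now gives (15).

Part (a) follows because $A$ is decreasing and $t^\gamma A(t)\uparrow\int_\Sigma H^{1-\gamma}dS$ as $t\to\infty$.

For (b), consider a vertex of $\Sigma$ with angle $\pi/q'$. Let $\rho$ be the distance to that vertex and $\rho\vartheta$ the distance to $\partial\Sigma$. Then $H\asymp\rho^{q'}\vartheta$ nearby. Since $\phi<1$ and $\int_0^1\vartheta^{1-\gamma}d\vartheta<\infty$, the contribution of this vertex to $A(t)$ is comparable to

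$$\int_0^1\rho^{q'+1}(t\rho^{q'}+\rho^\phi)^{-\gamma}d\rho.$$

For large $t$, this is $\asymp t^{-(q'+\phi)/(q'-\phi)}$ if $q'(\gamma-1)>2$, and is $O(t^{-\gamma}\log t)$ otherwise. The rest of $\Sigma$ contributes $O(t^{-\gamma})$. Thus $A(t)\asymp t^{-(q+\phi)/(q-\phi)}$, and optimizing in (15) proves (b). ∎

Cones as in (b) exist for every $q>2/(\gamma-1)$. Approximate a spherical cap by a polygon, attach a small spike of angle $\pi/q$ along a meridian, and adjust the radius continuously until the degree is $2/(1+\gamma)$. Hence, for each $\gamma\in(1,2)$, every logarithmic exponent in $(\frac1{1+\gamma},\frac12)$ occurs. For smooth $\Sigma$ and these $\gamma$, only the exponent $\frac1{1+\gamma}$ occurs [WZ].
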